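\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gv}{\mathfrak v}
\newcommand{\sA}{\mathsf A}
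\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\db}{\,\bar d}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\bar u}
\newcommand{\tu}{\tilde u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fluctuations of a non-acoustic chain]{Hydrodynamic limit and non-equilibrium fluctuations of a non-acoustic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-acoustic harmonic chain with a local noise that conserves energy and momentum. Komorowski and Olla found the diffusive limit of its expected energy profile, averaged in time, under an integrability condition on the initial spectrum. We prove that the random profile itself follows the macroscopic equations, at every time and from every initial configuration of finite macroscopic energy. At lattice spacing $\eps$ the error is of order $\sqrt\eps$, with exponential tails, and this order is optimal. In the same generality we prove local equilibrium, with convergence of all moments, and a functional central limit theorem for the energy, momentum and curvature fields. The main tool is a sharp smoothing estimate for moments of every order.
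\end{abstract}

\maketitle

\section{Introduction}

In a one dimensional chain of oscillators, conservation of momentum usually makes the transport of energy anomalous. For acoustic harmonic chains with a conservative noise this is a theorem, see \cite{BBO,JKO}. Komorowski and Olla \cite{KO} showed that the transport is normal when the potential energy depends only on the curvature of the chain, so that the speed of sound vanishes. In the diffusive scale, curvature and momentum then solve a damped beam equation, and the temperature solves a heat equation with a viscous source.

The theorem of \cite{KO} concerns the \emph{expectation} of the energy, integrated against a test function of time. It assumes smooth initial profiles and a uniform $L^r$ bound, $r>1$, on the initial energy spectrum. It does not say whether a single trajectory of the chain follows the macroscopic equations. That question involves fourth moments of the configuration, which are controlled neither by the energy nor by the entropy.

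The same difficulty is known for related chains. Bernardin \cite{Be} obtained a law of large numbers for a noise that does not conserve momentum, at one special value of its strength. Recently Komorowski, Olla and Simon \cite{KOS26}, building on \cite{KOS18}, proved a law of large numbers for the pinned chain with velocity flips. Their theorem is for time averages, gives no rate, and assumes a fourth moment bound on the Fourier transform of the initial data. Energy fluctuations \emph{in equilibrium} are treated for other harmonic chains in \cite{FNO,BO}. For results out of equilibrium in other models see \cite{CY,GHM}.

In this article we prove the following for the chain of \cite{KO}. The only bound that we assume on the initial configuration is a bound on its total energy. In particular, all the energy may start at one site, or in an arbitrarily narrow band of modes.
\begin{enumerate}
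\item The empirical profiles are within $O(\sqrt\eps)$ of the solution of the macroscopic equations, with exponential tails and with constants independent of time (Theorem \ref{hydro}).
\item Moments of all orders are created by the dynamics, and decay at the rates of the heat equation (Theorem \ref{moments}).
\item At each positive macroscopic time and each point, the local law of the chain converges to the corresponding Gibbs measure (Theorem \ref{loceq}).
\item The fluctuations of the three conserved fields converge to the Gaussian process predicted by fluctuating hydrodynamics (Theorem \ref{clt}). Hence the rate in (1) is optimal.
\end{enumerate}
To our knowledge even the law of large numbers is new for this chain, and analogues of (2)--(4) are not known for the chain of \cite{KOS26}. The proofs use the linearity of the dynamics. They do not address the conjecture of \cite{KO} about anharmonic chains.

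The central step is (2). The dynamics is a random isometry of $\ell^2$. By duality, a linear observable at time $t+\tau$ is a linear observable at time $t$ with independent random coefficients. A mean ergodic argument shows that these coefficients are spread out when $\tau$ is large. The martingale bracket of such an observable is a quadratic form of small Hilbert--Schmidt norm, and we show that such forms concentrate. This bounds the $n$-th moment by the second moment plus a small multiple of itself.

Several other tools are borrowed. Our Fourier analysis of quadratic forms is dual to the Wigner function method of \cite{BOS,JKO,KO}, and the dissipation of the $L^2$ norm of Wigner functions is also used in \cite{KOS26}. The corrector of Lemma \ref{corrector} is a fluctuation--dissipation decomposition, as is usual for non-gradient systems, cf.\ \cite{Be,BO}. Gaussian limits of wave fields in weak noise regimes were obtained in \cite{KOR,GK}.

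The model and the results are stated in Sections \ref{s2} and \ref{s3}. Sections \ref{s4} and \ref{s5} contain the notation and the analysis of second moments. Theorems \ref{moments}, \ref{hydro}, \ref{loceq} and \ref{clt} are proved, in this order, in Sections \ref{s6}--\ref{s9}.

\section{The dynamics}\label{s2}

\subsection{The chain and the noise}
Fix $\alpha,\ga>0$ and let $a:=\sqrt\alpha$. The oscillator $x\in\Z$ has curvature $\mathfrak k_x$ and momentum $p_x$. We put
$$
u_x=(r_x,p_x):=(a\mathfrak k_x,p_x),\qquad \mathfrak e_x:=\tfrac12|u_x|^2,\qquad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \Pi:=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
Configurations $u$ belong to $\ell^2=\ell^2(\Z;\R^2)$, whose norm is $\|\cdot\|$. Let $\nabla f_x:=f_{x+1}-f_x$ and $\Delta f_x:=f_{x+1}+f_{x-1}-2f_x$.

For $z\in\Z$, let $B_zu$ be the configuration whose only nonzero entries are the momenta
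$$
p_z-p_{z+1},\qquad p_{z+1}-p_{z-1},\qquad p_{z-1}-p_z
$$
at the sites $z-1$, $z$, $z+1$. Let $E_z$ be the plane of momentum configurations that are supported on these three sites and have sum zero, and let $P_z$ be the orthogonal projection onto it. Then $B_z=P_zB_zP_z$ is antisymmetric and generates the rotations of $E_z$. The dynamics of \cite{KO} is
\begin{equation}\label{sde}
du=\cA u\,dt+\sqrt\ga\sum_zB_zu\,dw_z,\qquad \cA:=A+\frac\ga2\sum_zB_z^2,\qquad A:=aJ\Delta.
\end{equation}
Here the $w_z$ are independent standard Brownian motions, with filtration $(\cF_t)$. The coefficients are bounded and linear, so there is a unique solution in $\ell^2$, and it is a strong Markov process \cite{DZ}. It\^o's formula gives $\|u(t)\|=\|u\|$, where $u=u(0)$.

\subsection{Initial data}
For $\eps\in(0,1]$ the initial configuration $u$ is deterministic, may depend on $\eps$, and satisfies
\begin{equation}\label{energy}
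\eps\|u\|^2\le K.
\end{equation}
Random data are covered by conditioning, see Remark \ref{random}. Let $\phi_0^\eps(y):=u_x$ for $y/\eps\in[x-\frac12,x+\frac12)$. When we take limits we assume that, as $\eps\to0+$,
\begin{equation}\label{conv}
\phi^\eps_0\to\phi_0\ \text{ weakly in }L^2(\R;\R^2),\qquad \tfrac12|\phi_0^\eps|^2dy\to e_0\ \text{ vaguely}.
\end{equation}
Every sequence that satisfies \eqref{energy} has a subsequence that satisfies \eqref{conv}. The initial temperature $T_0:=e_0-\frac12|\phi_0|^2dy$ is a finite nonnegative measure.

\section{Formulation of the main results}\label{s3}

The macroscopic equations for $\phi=(r,p)$ and the temperature $T$ are
\begin{equation}\label{pde}
\partial_t\phi=\sA\,\partial_y^2\phi,\qquad \partial_tT=D\,\partial_y^2T+3\ga(\partial_yp)^2,
\end{equation}
where
\begin{equation}\label{D}
\sA:=aJ+3\ga\Pi,\qquad D:=\frac{2(\sqrt3-1)\alpha}{\sqrt3\,\ga}+3\ga.
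\end{equation}
The second equation is solved by Duhamel's formula, with the kernel $\zeta_t(y):=(4\pi Dt)^{-1/2}e^{-y^2/(4Dt)}$. The macroscopic energy is $e:=T+\frac12|\phi|^2$. We write $(\phi,T,e)$ for the solution with data $(\phi_0,T_0)$, and $(\phi^\eps,T^\eps,e^\eps)$ for the solution with data $(\phi_0^\eps,0)$.

For Schwartz functions $G:\R\to\R$ and $F:\R\to\R^2$ define
$$
\cE^\eps_t(G):=\eps\sum_xG(\eps x)\,\mathfrak e_x(t/\eps^2),\qquad
\cU^\eps_t(F):=\eps\sum_xF(\eps x)\cdot u_x(t/\eps^2).
$$
Our first result is the hydrodynamic limit.

\begin{thm}\label{hydro}
There is $C=C(\alpha,\ga,K,G,F)$ such that for all $\eps\in(0,1]$, all $t,\lambda\ge0$ and all $u$ satisfying \eqref{energy},
\begin{gather}
\Big|\E\,\cE_t^\eps(G)-\int Ge^\eps(t)\Big|+\Big|\E\,\cU_t^\eps(F)-\int F\cdot\phi^\eps(t)\Big|\le C\eps\log(2/\eps),\label{bias}\\
\bbP\Big[\,\Big|\cE_t^\eps(G)-\int Ge^\eps(t)\Big|+\Big|\cU_t^\eps(F)-\int F\cdot\phi^\eps(t)\Big|>\lambda\sqrt\eps\,\Big]\le Ce^{-\lambda/C}.\label{tail}
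\end{gather}
If also \eqref{conv} holds, then for each $t\ge0$ we have $\cE_t^\eps(G)\to\int Ge(t)$ and $\cU^\eps_t(F)\to\int F\cdot\phi(t)$ in $L^n(\bbP)$, for every $n<\infty$.
\end{thm}

The proof rests on the following estimate. Let $(\theta_xv)_y:=v_{y-x}$ and $\nu_m:=\frac14-\frac1{2m}$. For random variables $(X_x)_{x\in\Z}$, let $\|X_x\|_{m,n}$ be the $\ell^m$ norm of the sequence $x\mapsto\|X_x\|_{L^n(\bbP)}$.

\begin{thm}\label{moments}
Let $4\le n\le m\le\infty$ and $n<\infty$. There is $C=C(\alpha,\ga,m,n)$ such that for all $u,v\in\ell^2$ and $t\ge0$,
$$
\big\|\ip{\theta_xv}{u(t)-\E u(t)}\big\|_{m,n}\le C(1+t)^{-\nu_m}\|u\|\,\|v\|,\qquad
\|u_x(t)\|_{m,n}\le C(1+t)^{-\nu_m}\|u\|.
$$
\end{thm}

Next we describe the local law of the chain.

\begin{thm}\label{loceq}
Assume \eqref{energy} and \eqref{conv}. Let $t>0$ and $v_1,\dots,v_N\in\ell^2$. Let $x_j^\eps\in\Z$ satisfy $\eps x_j^\eps\to y_j$, where $y_1,\dots,y_N$ are distinct. Then $\E u_{x_j^\eps}(t/\eps^2)\to\phi(t,y_j)$, and the variables
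$$
\ip{\theta_{x_j^\eps}v_j}{u(t/\eps^2)-\E u(t/\eps^2)},\qquad j=1,\dots,N,
$$
converge jointly in law, with all moments, to independent centered Gaussian variables of variances $T(t,y_j)\|v_j\|^2$.
\end{thm}

Thus near $y/\eps$ the $u_x$ become independent Gaussian vectors of mean $\phi(t,y)$ and covariance $T(t,y)I$, which is a Gibbs measure. The cases $N=1,2$ give a law of large numbers for the empirical field of any local polynomial. For quadratic polynomials this is the limit of the Wigner functions in \cite[Theorem 5.1]{KO}, with no expectation and no time average.

Finally, consider the fluctuation field
$$
\cY_t^\eps(G,F):=\eps^{-1/2}\big(\cE_t^\eps(G)+\cU_t^\eps(F)-\E[\cE_t^\eps(G)+\cU_t^\eps(F)]\big).
$$
By \eqref{bias}, centering at $(e^\eps,\phi^\eps)$ would give the same limit. For $0\le s\le t$ let $G_s:=\zeta_{t-s}*G$, and let $H_s=(H_s^r,H_s^p)$ solve
\begin{equation}\label{H}
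-\partial_sH_s=\sA^TH_s''-aJ\big(2G_s'\phi'(s)+G_s''\phi(s)\big)-G_s''\,(DI-3\ga\Pi)\phi(s),\qquad H_t=F.
\end{equation}
Primes denote $\partial_y$. With independent space-time white noises $\mathcal W_1,\mathcal W_2$, put
\begin{equation}\label{Y}
\cY_t(G,F):=\int_0^t\!\!\int_\R\Big\{\sqrt{2D}\;T\,G_s'\;d\mathcal W_1+\sqrt{6\ga T}\,\big(p\,G_s'+(H_s^p)'\big)\,d\mathcal W_2\Big\},
\end{equation}
where $T$ and $p$ are evaluated at $(s,y)$.

\begin{thm}\label{clt}
Assume \eqref{energy} and \eqref{conv}. For any finite family of pairs $(G_j,F_j)$, the processes $(\cY^\eps_t(G_j,F_j))_{t\ge0}$ converge jointly in law in $C[0,+\infty)$ to $(\cY_t(G_j,F_j))_{t\ge0}$.
\end{thm}

Formula \eqref{Y} is the mild solution of the equations for $(\phi,e)$, linearized around the hydrodynamic solution. They are forced by the random momentum current $\sqrt{6\ga T}\,\dot{\mathcal W}_2$ and the random energy current $\sqrt{2D}\,T\dot{\mathcal W}_1+p\sqrt{6\ga T}\,\dot{\mathcal W}_2$. If $e_0\ne0$, then $T>0$ at positive times, so $\cY_t(G,0)$ has positive variance for $t>0$ and $G\ne0$. The scale $\sqrt\eps$ in \eqref{tail} therefore cannot be improved.

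\begin{remark}
The first term of $D$ is four times the one printed in the arXiv version of \cite{KO}. This term is quadratic in the dispersion relation, which is taken there to be $2\sqrt\alpha\sin^2(\pi k)$. In that normalization the symbol of $-\sqrt\alpha\Delta$ is $4\sqrt\alpha\sin^2(\pi k)$. We compute $D$ in \eqref{GK} below.
\end{remark}

\section{Some basic notation}\label{s4}

We write $f\preceq g$ or $f=O(g)$ for a bound up to a constant, and $c,C$ for positive constants. They may depend on $\alpha$, $\ga$ and the exponents. In statements involving $\eps$ they may also depend on $K$ and the test functions. The form $\ip\cdot\cdot$ is extended bilinearly to complex sequences, and $^*$ denotes the transpose with respect to it. We write $\|\cdot\|_m$ for the $\ell^m$ norm and $L^n$ for $L^n(\bbP)$.

Let $\T=[-\pi,\pi)$, $\bar dk=dk/(2\pi)$ and $\hat u(k)=\sum_xe^{-ikx}u_x$. The same convention is used on $\R$. The definition of $B_z$ gives
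$$
\widehat{B_zu}(k)=i\int_\T e^{-i(k-k')z}\rho(k,k')\,\Pi\hat u(k')\db k',
$$
where
$$
\rho(k,k'):=2[\sin k+\sin k'-\sin(k+k')]=8\sin\tfrac k2\sin\tfrac{k'}2\sin\tfrac{k+k'}2 .
$$
Hence $\cA$ has the symbol $\cA(k)=-\om(k)J-\Gamma(k)\Pi$, with
\begin{equation}\label{symbols}
\om(k):=2a(1-\cos k),\qquad\Gamma(k):=\frac\ga2\int_\T\rho^2(k,k')\db k'=2\ga(1-\cos k)(2+\cos k).
\end{equation}

\subsection{The mean and the random part}
Write $u(t)=\bu(t)+\tu(t)$, where
\begin{equation}\label{duhamel}
\bu(t):=\E u(t)=e^{t\cA}u,\qquad\tu(t)=\sqrt\ga\sum_z\int_0^te^{(t-s)\cA}B_zu(s)\,dw_z(s).
\end{equation}
The matrices $aJ+b\Pi$, $b\in[\ga,3\ga]$, form a compact family with positive trace and determinant. So $|e^{t\cA(k)}|\preceq e^{-c(1-\cos k)t}$. By Plancherel's identity, Fourier inversion and interpolation, for $j=0,1$ and $m\in[2,\infty]$,
\begin{equation}\label{heat}
\|\nabla^j\bu(t)\|_m\preceq(1+t)^{-j/2-\nu_m}\|u\|,\qquad\int_0^\infty\|\nabla\bu(t)\|^2dt\preceq\|u\|^2.
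\end{equation}
Note that $\|B_zu\|\preceq|\nabla u_{z-1}|+|\nabla u_z|$ and $\sum_z|\widehat{B_zu}(k)|^2\preceq(1-\cos k)\|u\|^2$. The bracket of the Fourier transform of the integral in \eqref{duhamel} is therefore at most $C\|u\|^2$. The Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{fourier}
\sup_{t,k}\|\hat{\tu}(t,k)\|_{L^n}\preceq\|u\|,\qquad n<\infty.
\end{equation}

\subsection{Duality}
The \emph{adjoint dynamics} is \eqref{sde} with $\cA^*$ in place of $\cA$. It is conjugate to \eqref{sde} by $(r,p)\mapsto(-r,p)$, so it obeys the same estimates.

Fix $t,\tau\ge0$. Let $v(s)$, $s\le\tau$, be the adjoint dynamics started at $v$ and driven by $w_z(t+\tau-s)-w_z(t+\tau)$. It is independent of $\cF_t$, and $\ip v{u(t+\tau)}=\ip{v(\tau)}{u(t)}$. To see this, iterate Duhamel's formula on $[t,t+\tau]$ and transpose each term of the resulting series of multiple Wiener integrals. The series converges in $L^2$ because $\sum_zB_z^*B_z$ is bounded. It follows that
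\begin{equation}\label{dual}
\ip v{\tu(t+\tau)}=\ip{v(\tau)}{\tu(t)}+\ip{\tilde v(\tau)}{\bu(t)}.
\end{equation}
The last term is a stochastic integral whose bracket is at most
\begin{equation}\label{dualbr}
\ga\int_0^\tau\sum_z\|B_z\bu(t+\tau-s)\|^2\|P_zv(s)\|^2ds.
\end{equation}

\subsection{Two facts about martingales}
Let $N$ be a real continuous martingale, bounded in $L^2$, with $N_0=0$ and terminal bracket $V$.

\smallskip\noindent(M1) For a constant $\Sigma\ge0$, the $L^2$-Wasserstein distance from the law of $N_\infty$ to the centered Gaussian law of variance $\Sigma$ is at most $(\E|V-\Sigma|)^{1/2}$. Indeed, $N_\infty=\beta(V)$ for a Brownian motion $\beta$ for which $V$ is a stopping time \cite[Ch.~V]{RY}, and $\E|\beta(V)-\beta(\Sigma)|^2=\E|V-\Sigma|$.

\smallskip\noindent(M2) If $\E[|N_\infty-N_\sigma|^2\,|\,\cF_\sigma]\le b^2$ for all stopping times $\sigma$, then $\E\exp\{|N_\infty|/(8b)\}\le2$. This is the John--Nirenberg inequality \cite[Ch.~2]{Ka}.

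\section{Quadratic forms and their evolution}\label{s5}

\subsection{The evolution equation}
For a bounded operator $Q$, It\^o's formula gives $\E\ip{u(t)}{Qu(t)}=\ip u{(e^{t\cL}Q)u}$, where
$$
\cL Q:=\cA^*Q+Q\cA+\cR Q=[Q,A]+\frac\ga2\sum_z[[Q,B_z],B_z],\qquad\cR Q:=\ga\sum_zB_z^*QB_z.
$$
For a Hilbert--Schmidt operator $Q$ this yields
\begin{equation}\label{HS}
\frac d{dt}\|e^{t\cL}Q\|_\HS^2=-\ga\sum_z\|[e^{t\cL}Q,B_z]\|^2_\HS.
\end{equation}

For $k,\eta\in\T$ put $k_\pm:=k\pm\eta/2$ and $\ka:=|k|+|\eta|$. Given a $2\times2$ matrix function $q$ on $\T$, define $Q=\Op_\eta(q)$ by $\widehat{Qu}(k_+)=q(k)\hat u(k_-)$. Then $Q\theta_z=e^{i\eta z}\theta_zQ$, and $Q^*=Q$ if $q(-k)^T=q(k)$. The operator $I_\eta:=\Op_\eta(I)$ is the multiplication by $e^{i\eta x}$. We have $\cL\,\Op_\eta(q)=\Op_\eta(\cL_\eta q)$, where
\begin{equation}\label{Leta}
\begin{split}
\cL_\eta q(k)&=\cA(k_+)^Tq(k)+q(k)\cA(k_-)+\cR_\eta q(k),\\
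\cR_\eta q(k)&=\ga\,\Pi\int_\T\rho(k_+,k_+')\rho(k_-,k_-')\,q_{pp}(k')\db k'.
\end{split}
\end{equation}
Let $(q,q'):=\int_\T\tr(\bar q^Tq')\db k$, with norm $\|\cdot\|_\T$. Expanding $\|QB_0-B_0Q\|_\HS^2$ in Fourier variables and using \eqref{symbols}, we get
\begin{equation}\label{diss}
-2\,{\rm Re}\,(q,\cL_\eta q)=\ga\|[\Op_\eta(q),B_0]\|^2_\HS.
\end{equation}
In particular $e^{t\cL_\eta}$ is a contraction for $\|\cdot\|_\T$.

\begin{lm}\label{gap}
We have $\|e^{t\cL_\eta}q\|_\T\preceq e^{-c\eta^2t}\|q\|_\T$. If $\int_\T\tr q=0$, then $\|e^{t\cL_0}q\|_\T\to0$ as $t\to\infty$.
\end{lm}

\begin{proof}
Let $Q=\Op_\eta(q)$, $X(q):=\|P_0QP_0\|$ and $d:=\|[Q,B_0]\|_\HS=\|[Q,B_1]\|_\HS$. On the three dimensional space $E_0+E_1$, the operators $B_0$ and $B_1$ generate rotations about two different axes. Only scalars commute with both. So the compression of $Q$ to this space is within $Cd$ of a scalar $b$. For $f\in E_0$ we have $\ip{\theta_1f}{Q\theta_1f}=e^{i\eta}\ip f{Qf}$, whence $|b\eta|\preceq d$ and $|\eta|X(q)\preceq d$. With $q(t):=e^{t\cL_\eta}q$, identity \eqref{diss} gives
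\begin{equation}\label{X}
\eta^2\int_0^\infty X(q(t))^2dt\preceq\|q\|_\T^2.
\end{equation}

Let $f_\pm$ be the image under $B_0$ of the plane wave $(0,e^{ik_\pm x})$. Then $\cR_\eta q(k)=\ga\ip{\bar f_+}{Qf_-}\Pi$, so $|\cR_\eta q(k)|\preceq\ka^2X(q)$. The first two terms of \eqref{Leta} generate a semigroup bounded by $Ce^{-c\ka^2t}$ at the point $k$. The $L^2(\T)$ norm of $\ka^2e^{-c\ka^2t}$ is $O((1+t)^{-5/4})$. Hence Duhamel's formula gives
\begin{equation}\label{volt}
\|q(t)\|_\T\preceq\|e^{-c\ka^2t}q\|_\T+\int_0^t(1+t-s)^{-5/4}X(q(s))\,ds.
\end{equation}
By monotonicity, Young's inequality and \eqref{X},
$$
t\|q(t)\|_\T^2\le\int_0^\infty\|q(s)\|_\T^2\,ds\preceq\eta^{-2}\|q\|_\T^2.
$$
The semigroup property now gives the first claim, as in \cite{Da}.

For $\eta=0$ the quantity \eqref{diss} equals
$$
2\int\Gamma\,(|q_{rp}|^2+|q_{pr}|^2)\db k+\ga\iint\rho^2(k,k')\,|q_{pp}(k)-q_{pp}(k')|^2\db k\db k'.
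$$
It is weakly lower semicontinuous, and integrable in time along $q(t)$. It therefore vanishes along the trajectory started at any weak limit point $q_\infty$ of $q(t)$. That trajectory is diagonal, with $pp$ entry constant in $k$. The $rp$ entry of its equation reads $\om\,(q_{rr}-q_{pp})=0$, so $q_\infty$ is a constant multiple of $I$. Since $\int\tr q(t)$ is conserved, $q_\infty=0$. Hence $X(q(t))\to0$, and \eqref{volt} gives the second claim.
\end{proof}

\subsection{The corrector}

\begin{lm}\label{corrector}
Let $\chi:=\om'/\Gamma$. There is a real, even, symmetric matrix function $q^{(2)}(k)=O(k^{-2})$ such that, for $0<|\eta|\le1$,
$$
q_\eta:=I+1_{|k|>|\eta|}\,(\eta\chi J+\eta^2q^{(2)})
$$
satisfies
\begin{equation}\label{cor}
|q_\eta-I|\preceq|\eta|/\ka,\qquad|(\cL_\eta+D\eta^2)q_\eta|\preceq|\eta|^3/\ka,\qquad|\cR_\eta(q_\eta-I)|\preceq\eta^2\ka^2.
\end{equation}
Moreover, $\mathsf s:=(\cL_\eta+D\eta^2)I+\cR_\eta(q_\eta-I)$ satisfies
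\begin{equation}\label{s0}
\mathsf s=\mathsf s_0+O(|\eta|\ka^2)=O(|\eta|\ka),\qquad\mathsf s_0(\eta,k):=2a\eta kJ+\eta^2(DI-3\ga\Pi).
\end{equation}
\end{lm}

\begin{proof}
Subscripts $\pm$ mean evaluation at $k_\pm$ and $k'_\pm$. Let $J':=\Pi J-J\Pi$. From \eqref{Leta} and \eqref{symbols},
\begin{align}
\cL_\eta I&=(\om_+-\om_-)J-\frac\ga2\,\Pi\int(\rho_+-\rho_-)^2\db k'=\eta\om'J-\eta^2\mu\Pi+O(|\eta|^3),\label{LI}\\
\cL_\eta(\chi J)&=-(\om_+-\om_-)\chi I-\tfrac12(\Gamma_++\Gamma_-)\chi J-\tfrac12(\Gamma_+-\Gamma_-)\chi J',\label{LJ}
\end{align}
where
$$
\mu(k)=2\ga\int[\cos k+\cos k'-2\cos(k+k')]^2\db k'=\ga(2\cos^2k-4\cos k+5).
$$
Thus $\mu(0)=3\ga$ and
\begin{equation}\label{GK}
\int_\T\Big(\om'\chi+\frac\mu2\Big)\db k=\frac{2\alpha}\ga\int_\T\frac{1+\cos k}{2+\cos k}\db k+3\ga=D.
\end{equation}
So the bounded, even, symmetric function $\sF:=(\om'\chi-D)I+\frac12\Gamma'\chi J'+\mu\Pi$ has $\int\tr\sF=0$.

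We choose $q^{(2)}$ as a symmetric solution of $\cL_0q=\sF$. In entries this equation reads
$$
-2\om q_{rp}=\sF_{rr},\qquad\om(q_{rr}-q_{pp})-\Gamma q_{rp}=\sF_{rp},\qquad q_{pp}-\sK q_{pp}=f_0,
$$
where $f_0:=-\tr\sF/(2\Gamma)$ and $\sK f(k):=\frac\ga{2\Gamma(k)}\int\rho^2(k,k')f(k')\db k'$. The Markov operator $\sK$ has finite rank, is self-adjoint on $L^2(\Gamma dk)$, and fixes only the constants. It maps $L^1(\Gamma dk)$ into $L^\infty$, since $\rho^2\preceq\Gamma(k)\Gamma(k')$. We have $\int\Gamma\,\sK f_0=\int\Gamma f_0=0$, so $f_1-\sK f_1=\sK f_0$ has a bounded solution. We may take it even. Set $q_{pp}:=f_0+f_1$. The first two equations then give the other entries, and all entries are $O(k^{-2})$.

The first bound in \eqref{cor} is clear. The third follows from $|\rho_+\rho_-|\preceq\ka^2(|k'|+|\eta|)^2$ and $J_{pp}=0$. Together with \eqref{LI} it gives \eqref{s0}, and also the second bound for $|k|\le|\eta|$.

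Since $\rho_+\rho_-$ is smooth and even in $\eta$, it equals $\rho^2+O(\eta^2)$. Therefore
$$
\cR_\eta(1_{|k|>|\eta|}q^{(2)})=\cR_0q^{(2)}+O(|\eta|).
$$
For $|k|>|\eta|$ we also have $\cA(k_\pm)-\cA(k)=O(|\eta k|)$. There \eqref{LI} and \eqref{LJ} give
$$
\cL_\eta q_\eta=\eta^2\big(\sF-\mu\Pi-\om'\chi I-\tfrac12\Gamma'\chi J'\big)+O(|\eta|^3/\ka)=-D\eta^2I+O(|\eta|^3/\ka),
$$
which completes the proof.
\end{proof}

\subsection{Second moments}
Define the \emph{microscopic temperature} produced by $u$ as
$$
\Theta_u(t,y):=\int_0^t\sum_x\zeta_{t-s}(y-x)\,\sigma_x(s)\,ds,\qquad\sigma_x(s):=\frac\ga2\sum_z|(B_z\bu(s))_x|^2,
$$
and let $\check\Theta_u(t,\eta):=\int e^{i\eta y}\Theta_u(t,y)dy$.

\begin{lm}\label{second}
For $\|u\|\le1$ we have $\sup_x\E|u_x(t)|^2\preceq(1+t)^{-1/2}$. Moreover
$$
\E\ip f{u(t)}^2=\Theta_u(t,z)+o(t^{-1/2}),\qquad t\to\infty,
$$
uniformly over $\|u\|\le1$, $z\in\Z$ and unit vectors $f\in E_z$.
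\end{lm}

\begin{proof}
Let $f,g$ be finitely supported, and let $\E_g$ refer to the initial configuration $g$. We have $\sum_xe^{i\eta x}\theta_xf\otimes\theta_xf=\Op_\eta(q^f_\eta)$, where $q_\eta^f(k):=\hat f(k_+)\hat f(-k_-)^T$. Hence
$$
\E_g\ip{\theta_xf}{u(t)}^2=\int_\T e^{-i\eta x}\,(q_\eta^g,e^{t\cL_\eta}q_\eta^f)\db\eta.
$$
By Lemma \ref{gap} this is $O((1+t)^{-1/2})$.

Put $\eta=\xi/\sqrt t$, with $\xi\ne0$ fixed, and let $t\to\infty$. By \eqref{cor},
\begin{equation}\label{corL2}
\|q_\eta-I\|_\T\preceq|\eta|^{1/2},\qquad\|(\cL_\eta+D\eta^2)q_\eta\|_\T\preceq|\eta|^{5/2},
\end{equation}
so $e^{t\cL_\eta}I\to e^{-D\xi^2}I$. If $\int\tr q=0$, then $\limsup\|e^{t\cL_\eta}q\|_\T\le\|e^{\tau\cL_0}q\|_\T$ for every $\tau$, so $e^{t\cL_\eta}q\to0$. Since $\int\tr q_0^f\db k=\|f\|^2$, dominated convergence in $\xi$ gives
\begin{equation}\label{llt}
\sup_x\big|\E_g\ip{\theta_xf}{u(t)}^2-\tfrac12\|f\|^2\|g\|^2\zeta_t(x)\big|=o(t^{-1/2}).
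\end{equation}
By polarization, this is uniform over unit vectors $f,g$ in a fixed finite dimensional space.

For general $u$, differentiate $s\mapsto\ip{\bu(s)}{e^{(t-s)\cL}(f\otimes f)\,\bu(s)}$ to get
$$
\E\ip f{u(t)}^2=\ip f{\bu(t)}^2+\ga\int_0^t\sum_{z'}\E_{B_{z'}\bu(s)}\ip f{u(t-s)}^2ds.
$$
By \eqref{heat}, for any function $\delta\ge0$,
$$
\int_0^t\|\nabla\bu(s)\|^2\delta(t-s)\,ds\preceq\sup_{[t/2,t]}\delta+\frac1t\int_0^t\delta(s)ds.
$$
The choice $\delta(s)=s^{-1/2}$ gives the first claim. For the second, let $\delta(s)$ be the error in \eqref{llt} plus $\sup_y|\zeta_s(y+1)-\zeta_s(y)|$, and note that $\ip f{\bu(t)}^2\preceq t^{-3/2}$ for unit $f\in E_z$.
\end{proof}

\section{Proof of Theorem \ref{moments}}\label{s6}

\subsection{Delocalization}
Second moments do not exclude a concentrated lump of energy that moves at random. The next lemma does.

\begin{lm}\label{deloc}
$\displaystyle\lim_{\tau\to\infty}\ \sup_{\|u\|\le1}\ \frac1\tau\int_{\tau^2}^{\tau^2+\tau}\E\|u(s)\|_4^4\,ds=0.$
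\end{lm}

\begin{proof}
View $u$ as a scalar function on $\mathbb I:=\Z\times\{r,p\}$. Let $\mathcal H$ be the Hilbert space of functions on $\mathbb I^4$ that are invariant under simultaneous translations and square summable over the set of orbits. Put $\mathfrak f_u:=\sum_x(\theta_xu)^{\otimes4}$. For finitely supported $u$,
$$
\|\mathfrak f_u\|_{\mathcal H}^2=\sum_x\ip u{\theta_xu}^4\le\|u\|^4\int_\T|\hat u|^4\db k\le\Big(\int_\T|\hat u|^4\db k\Big)^2.
$$
By Fej\'er approximation and Fatou's lemma, the final bound holds whenever $\hat u\in L^4(\T)$.

For an operator $B$, let $B^{(4)}$ be the sum of its actions on the four variables. By It\^o's formula, $\E\mathfrak f_{u(t)}$ solves $\dot f=Lf$, with
$$
L:=A^{(4)}+\frac\ga2\sum_z(B_z^{(4)})^2.
$$
This operator has finite range and bounded coefficients, so it is bounded on both $\ell^\infty(\mathbb I^4)$ and $\mathcal H$. Thus $\E\mathfrak f_{u(t)}=e^{tL}\mathfrak f_u$. Antisymmetry and translation invariance give
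$$
\ip f{Lf}_{\mathcal H}=-\frac\ga2\|B_0^{(4)}f\|^2_{\ell^2(\mathbb I^4)},
$$
so $e^{tL}$ is a contraction on $\mathcal H$.

We claim that $L$ is injective on $\mathcal H$. If $Lf=0$, then $B_z^{(4)}f=0$ for all $z$, and hence $A^{(4)}f=0$. The rotations generated by $B_z$ include the cyclic permutations of $p_{z-1},p_z,p_{z+1}$. So $f$ is invariant under all finitely supported even permutations of the $p$ sites, with the $r$ sites fixed. An entry of $f$ that has indices of both types is then repeated on infinitely many orbits, and must vanish. The $prrr$ and $rppp$ entries of $A^{(4)}f=0$ now say that $f_{rrrr}$ and $f_{pppp}$ are harmonic in the first variable. They are square summable in that variable, so $f=0$.

Hence $L^*$ has dense range, and $\tau^{-1}\int_0^\tau e^{sL^*}ds\to0$ strongly. Apply this to the indicator of the diagonal of $\mathbb I^4$, whose scalar product with $\mathfrak f_u$ is $\sum_x(r_x^4+p_x^4)$. We get a function $\delta(\tau)\to0$ such that, for every $u$,
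\begin{equation}\label{erg}
\frac1\tau\int_0^\tau\E\|u(s)\|_4^4\,ds\le\delta(\tau)\int_\T|\hat u|^4\db k.
\end{equation}

Now let $\|u\|\le1$ and $t=\tau^2$. By linearity, $u(t+s)$ is the sum of the solutions started at time $t$ from $\tu(t)$ and from $\bu(t)$. By \eqref{erg} and \eqref{fourier}, the first contributes $O(\delta(\tau))$. The second has mean $\bu(t+s)$, and $\|\bu(t+s)\|_4^4\preceq1/\tau$. Its centered part has $\ell^2$ norm at most $2$. For $s\le\tau$ the mean square of that norm is $\|\bu(t)\|^2-\|\bu(t+s)\|^2\preceq1/\tau$, by \eqref{heat}.
\end{proof}

\subsection{Concentration of quadratic forms}
Let $\|u\|=1$, fix $n$, and put
$$
M_m(t):=(1+t)^{-\nu_m}+\sup_{\|v\|\le1}\|\ip{\theta_xv}{\tu(t)}\|_{m,n}.
$$
By \eqref{heat}, $\|u_x(t)\|_{m,n}\preceq M_m(t)$. So we must show that $M_m(t)\preceq(1+t)^{-\nu_m}$. We run the argument first for $m=\infty$. When $m<\infty$ we may then use the case $m=\infty$.

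Since $n\le m$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|X_x\|_{m,n}\le\big\|\,\|X\|_m\big\|_{L^n}.
\end{equation}
By the Hausdorff--Young and H\"older inequalities, the $\ell^4$ norm of $x\mapsto\ip{\theta_xv}{\tu}$ is at most $\|v\|\,\|\hat{\tu}\|_{L^4(\T)}$. So \eqref{fourier} shows that $M_m$ is bounded, uniformly in $u$.

\begin{lm}\label{conc}
Let $Q$ be a real symmetric Hilbert--Schmidt operator whose entries vanish between sites at distance greater than $2$. Let $Q^x:=\theta_xQ\theta_{-x}$ and
$$
N_x:=\ip{u(t)}{Q^xu(t)}-\E[\ip{u(t)}{Q^xu(t)}\,|\,\cF_{t/2}].
$$
Then $\|N_x\|_{m/2,n/2}\preceq\|Q\|_\HS\,\sup_{[t/2,t]}M_m^2$.
\end{lm}

\begin{proof}
Let $Q_s:=e^{(t-s)\cL}Q$ and $h^x_s:=Q_s^x\bu(s)$. By It\^o's formula,
$$
N_x=\sqrt\ga\sum_z\int_{t/2}^t\Big\{\ip{\tu}{[Q_s^x,B_z]\tu}+2\ip{\tu}{Q_s^xB_z\bu}+2\ip{h_s^x}{B_zu}\Big\}dw_z(s).
$$
Let $N'_x$ be the contribution of the first term in braces, and $N_x''$ that of the other two.

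The operator $[Q_s,B_z]$ is symmetric and has rank at most $4$. Diagonalizing it, we get
$$
\|\ip{\tu}{[Q^x_s,B_{z+x}]\tu}\|_{m/2,n/2}\le2\|[Q_s,B_z]\|_\HS\,M_m(s)^2.
$$
By BDG, the triangle inequality for $\|\cdot\|_{m/4,n/4}$, and \eqref{HS},
$$
\|N'_x\|^2_{m/2,n/2}\preceq\sup_{[t/2,t]}M_m^4\int_{t/2}^t\sum_z\|[Q_s,B_z]\|_\HS^2\,ds\preceq\|Q\|_\HS^2\sup_{[t/2,t]}M_m^4.
$$

Next, $-\partial_sh^x_s=\cA^*h^x_s+\ga\sum_zB_z^*Q_s^xB_z\bu$. Therefore
$$
\partial_s\|h_s^x\|^2\ge\frac\ga2\sum_z\|B_zh^x_s\|^2-2\ga\sum_z\|Q_s^xB_z\bu\|^2.
$$
Since $|\ip{h}{B_zu}|\le\|B_zh\|\,\|P_zu\|$, this and BDG give $\|N''_x\|^2_{L^{n/2}}\preceq\Lambda_x\sup_{[t/2,t]}M_\infty^2$, where
$$
\Lambda_x:=\|Q^x\bu(t)\|^2+\int_{t/2}^t\sum_z\|Q_sP_z\|_\HS^2\,\|B_{z+x}\bu(s)\|^2ds.
$$
As $Q$ is banded, $\|Q^x\bu\|^2\le\sum_yb_y|\bu_{y+x}|^2$ with $b_y\ge0$ and $\sum b_y\preceq\|Q\|_\HS^2$. Also $\sum_z\|Q_sP_z\|_\HS^2\preceq\|Q\|_\HS^2$. By \eqref{heat},
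$$
\|\Lambda\|_{m/4}\preceq\|Q\|_\HS^2\Big(\|\bu(t)\|_{m/2}^2+\int_{t/2}^t\|\nabla\bu\|_{m/2}^2\,ds\Big)\preceq\|Q\|^2_\HS(1+t)^{-2\nu_{m/2}}.
$$
So $\|N''_x\|_{m/2,n/2}\preceq\|Q\|_\HS(1+t)^{-\nu_{m/2}}\sup_{[t/2,t]}M_\infty$. For $m=\infty$ this is the required bound. For $m<\infty$ use $M_\infty(s)\preceq(1+s)^{-1/4}$ and $\frac14+\nu_{m/2}=2\nu_m$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{moments}}
For $\|v\|\le1$ let
$$
v_s:=e^{s\cA^*}v,\qquad Q_{v,s}:=\ga\sum_zB_zv_s\otimes B_zv_s.
$$
By \eqref{duhamel}, $\ip{\theta_xv}{\tu(t)}$ is a stochastic integral with bracket
\begin{equation}\label{V}
V_x=\int_0^t\ip{u(t-s)}{Q_{v,s}^x\,u(t-s)}\,ds.
\end{equation}
The operator $Q_{v,s}$ is banded as in Lemma \ref{conc}, and $\|Q_{v,s}\|_\HS\preceq\|\nabla v_s\|_4^2$. By \eqref{heat} and the boundedness of $\cA^*$ on $\ell^4$,
\begin{equation}\label{varpi}
\int_0^\infty\|Q_{v,s}\|_\HS\,ds\preceq\varpi(\|v\|_4),\qquad\varpi(b):=\int_0^\infty\min\{e^{Cs}b^2,(1+s)^{-5/4}\}\,ds.
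\end{equation}
The function $\varpi$ is bounded, and $\varpi(0+)=0$.

The integrand in \eqref{V} is at most $\ga\sum_z\|B_zv_s\|^2\|P_{z+x}u(t-s)\|^2$. By Young's inequality its $\ell^{m/2}$ norm in $x$ is at most $C\|\nabla v_s\|_m^2$. So the part $s>t/2$ contributes $O((1+t)^{-2\nu_m})$ to $\|V_x\|_{m/2,n/2}$.

For $s\le t/2$ we condition on $\cF_{(t-s)/2}$. The sequence $\E[|u_x(t-s)|^2\,|\,\cF_{(t-s)/2}]$ has sum $1$. By Lemma \ref{second} and the Markov property, it is bounded by $C(1+t)^{-1/2}$. So the conditional expectation of the integrand has $\ell^{m/2}$ norm at most $C\|\nabla v_s\|^2(1+t)^{-2\nu_m}$, almost surely. The remainder is bounded by Lemma \ref{conc}. Using BDG, \eqref{heat}, \eqref{mink} and \eqref{varpi}, we obtain
\begin{equation}\label{step1}
\|\ip{\theta_xv}{\tu(t)}\|_{m,n}\preceq(1+t)^{-\nu_m}+\varpi(\|v\|_4)^{1/2}\sup_{[t/4,t]}M_m.
\end{equation}

Now apply \eqref{dual} to $\theta_xv$. The adjoint dynamics started at $\theta_xv$ has the law of $\theta_xv(\cdot)$. By \eqref{dualbr} and Young's inequality, the last term of \eqref{dual} has $\|\cdot\|_{m,n}$ norm at most $C(\int_t^\infty\|\nabla\bu\|_m^2)^{1/2}\preceq(1+t)^{-\nu_m}$. For the other term, use \eqref{step1} conditionally on $v(\tau)$, and then Minkowski's inequality as in \eqref{mink}. This gives
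$$
\|\ip{\theta_xv}{\tu(t+\tau)}\|_{m,n}\le C(1+t)^{-\nu_m}+C\,\big\|\varpi(\|v(\tau)\|_4)^{1/2}\big\|_{L^n}\sup_{[t/4,t]}M_m,
$$
with $C$ independent of $\tau$.

By Lemma \ref{deloc} there is $\tau_0$ with the following property: for each $\|v\|\le1$, some $\tau\le\tau_0$ makes the coefficient of the supremum at most $1/4$. Hence
$$
M_m(t)\le C(1+t)^{-\nu_m}+\tfrac14\sup_{[t/8,t]}M_m,\qquad t\ge2\tau_0.
$$
Since $8^{\nu_m}<2$ and $M_m$ is bounded, the finite quantity $\bar M(t):=\sup_{s\le t}(1+s)^{\nu_m}M_m(s)$ satisfies $\bar M(t)\le C+\frac12\bar M(t)$. This proves the theorem.\qed

\section{Proof of Theorem \ref{hydro}}\label{s7}

\subsection{Martingale decomposition of the energy}
Let $0<|\eta|\le1$ and $\gE_\eta(u):=\sum_xe^{i\eta x}\mathfrak e_x=\frac12\ip u{I_\eta u}$. In the notation of Lemma \ref{corrector}, define the symmetric operators
$$
Q:=\Op_\eta(q_\eta),\qquad W:=Q-I_\eta,\qquad\sS:=\Op_\eta(\mathsf s)=(\cL+D\eta^2)I_\eta+\cR W.
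$$
For $0\le s\le t$ put $g(s):=e^{-D\eta^2(t-s)}$ and
\begin{gather*}
h(s):=\int_s^tg(s')e^{(s'-s)\cA^*}\sS\,\bu(s')\,ds',\qquad
\gm_z(s):=\ip{g\,(I_\eta u+W\tu)+h}{B_zu}(s),\\
\cM_\eta(t):=\sqrt\ga\sum_z\int_0^t\gm_z\,dw_z,\qquad
Z_\eta(t):=g(0)\gE_\eta(u)+\frac12\int_0^tg\,\ip{\bu}{\sS\bu}\,ds.
\end{gather*}
Note that $g$, $h$ and $\gm_z$ depend on $t$, and that $Z_\eta$ is deterministic.

\begin{prop}\label{decomp}
For $\|u\|\le1$ and $0\le s,t'\le t$,
\begin{align}
&\|\gE_\eta(u(t))-Z_\eta(t)-\cM_\eta(t)\|_{L^2}\preceq|\eta|\log(2/|\eta|),\label{d1}\\
&\sum_z\E|\gm_z(s)|^2\preceq\eta^2e^{-c\eta^2(t-s)}s^{-1/2},\label{d2}\\
&\E|\cM_\eta(t)|^2\preceq|\eta|,\qquad\E|\cM_\eta(t)-\cM_\eta(t')|^2\preceq\eta^2(t-t')^{1/2}.\label{d3}
\end{align}
\end{prop}

\begin{proof}
Apply It\^o's formula in $s$ to $g\,[\gE_\eta(u)+\frac12\ip{\tu}{W\tu}]+\ip h{\tu}$. The martingale part gives $\cM_\eta(t)$. The drift of the first summand is
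\begin{multline*}
\frac g2\Big[\ip u{\sS u}+\ip{\tu}{((\cL-\cR+D\eta^2)W)\,\tu}\Big]\\
=\frac g2\ip{\bu}{\sS\bu}+g\ip{\sS\bu}{\tu}+\frac g2\ip{\tu}{((\cL+D\eta^2)Q)\,\tu}.
\end{multline*}
The drift of $\ip h{\tu}$ is $-g\ip{\sS\bu}{\tu}$. Since $h(t)=0$ and $\tu(0)=0$, the difference in \eqref{d1} equals
$$
-\frac12\ip{\tu(t)}{W\tu(t)}+\frac12\int_0^tg\,\ip{\tu}{((\cL+D\eta^2)Q)\,\tu}\,ds.
$$
By \eqref{fourier}, $\|\ip{\tu}{\Op_\eta(q)\tu}\|_{L^2}\preceq\int_\T|q|$. So \eqref{d1} follows from \eqref{cor}.

In Fourier variables,
\begin{equation}\label{hhat}
\hat h(s,k_+)=\int_s^tg(s')\,e^{(s'-s)\cA(k_+)^T}\,\mathsf s(k)\,e^{(s'-s)\cA(k_-)}ds'\ \hat{\bu}(s,k_-).
\end{equation}
By \eqref{s0},
\begin{equation}\label{hb}
|\hat h(s,k_+)|\preceq\frac{|\eta|}\ka\,e^{-c\eta^2(t-s)}\,|\hat{\bu}(s,k_-)|,\qquad\text{so}\quad\|\nabla h(s)\|\preceq|\eta|e^{-c\eta^2(t-s)}.
\end{equation}
With Lemma \ref{second} this bounds the contribution of $h$ to \eqref{d2}. Since $\ip u{B_zu}=0$,
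$$
|\ip{I_\eta u}{B_zu}|=|\ip{(I_\eta-e^{i\eta z})u}{B_zu}|\preceq|\eta|\sum_{|x-z|\le1}|u_x|^2.
$$
For a unit vector $f\in E_0$ we have $|\hat f(k_-)|\preceq\ka$, and therefore
\begin{equation}\label{Wf}
|\ip{\theta_zf}{W\tu}|=|\ip{\theta_zWf}{\tu}|,\qquad\|Wf\|\preceq|\eta|.
\end{equation}
The Cauchy--Schwarz inequality and Theorem \ref{moments} with $m=n=4$ now give \eqref{d2}. Integrating in $s$ gives the first bound of \eqref{d3}.

For the second bound, note that $\partial_t\gm_z=-D\eta^2\gm_z+\ip{e^{(t-s)\cA^*}\sS\bu(t)}{B_zu(s)}$, and
$$
\|\nabla e^{(t-s)\cA^*}\sS\bu(t)\|\preceq|\eta|\sup_k\ka^2e^{-c\ka^2(t-s)}\preceq\frac{|\eta|}{t-s}.
$$
Hence $\sum_z\E|\partial_t\gm_z|^2\preceq\eta^2s^{-1/2}(t-s)^{-2}$. So the left side is at most $C\eta^2\int_0^ts^{-1/2}\psi(s)ds$, where $\psi=1$ on $[t',t]$ and $\psi(s)=\min\{1,(t-t')^2/(t'-s)^2\}$ for $s<t'$. As $0\le\psi\le1$ and $\int\psi\le3(t-t')$, this integral is $O((t-t')^{1/2})$.
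\end{proof}

\subsection{The deterministic term}
Take the Fourier transform of \eqref{pde}. Any solution satisfies, for $\eta\in\R$,
\begin{equation}\label{macro}
\int e^{i\eta y}e(t,dy)=g(0)\int e^{i\eta y}e(0,dy)+\frac12\int_0^tg(s)\int_\R\hat\phi(s,-k_+)\cdot\mathsf s_0(\eta,k)\hat\phi(s,k_-)\db k\,ds.
\end{equation}
Let $(\phi^1,e^1)$ be $(\phi^\eps,e^\eps)$ at $\eps=1$, for the given $u$.

\begin{lm}\label{det}
For $\|u\|\le1$, $0<|\eta|\le1$ and $t\ge0$,
$$
Z_\eta(t)=\gE_\eta(\bu(t))+\check\Theta_u(t,\eta)+O(\eta^2)=\int e^{i\eta y}e^1(t,dy)+O(|\eta|).
$$
\end{lm}

\begin{proof}
We have $\frac d{ds}\gE_\eta(\bu)=\frac12\ip{\bu}{((\cL-\cR)I_\eta)\bu}$ and $\sum_xe^{i\eta x}\sigma_x=\frac12\ip{\bu}{(\cR I_\eta)\bu}$. So the first equality holds with the error $\frac12\int_0^tg\ip{\bu}{(\cR W)\bu}ds$. By \eqref{cor} this is $O(\eta^2)$.

For the second, compare the definition of $Z_\eta$ with \eqref{macro}. The initial terms differ by $O(\eta^2)$. Since $\hat\phi^1_0(k)=\frac{\sin(k/2)}{k/2}\hat u(k)$ and $\cA(k)=-k^2\sA+O(k^4)$,
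\begin{equation}\label{lin}
|\hat{\bu}(s,k)-\hat\phi^1(s,k)|\preceq k^2e^{-ck^2s}|\hat u(k)|,\qquad|k|\le3/2.
\end{equation}
By \eqref{s0}, on $|k|\le1$ the two integrands differ by $O(|\eta|\ka^2e^{-c\ka^2s}|\hat u(k_+)||\hat u(k_-)|)$. On $|k|>1$ each integrand separately obeys this bound, with $\hat\phi_0^1$ in place of $\hat u$ for the macroscopic one. Integration in $s$ and $k$ gives $O(|\eta|)$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{hydro}}
We have
$$
\cE_t^\eps(G)=\eps\int_\R\hat G(\xi)\,\gE_{\eps\xi}(u(t/\eps^2))\db\xi,\qquad
(\phi^\eps,e^\eps)(t,y)=(\phi^1,e^1)(t/\eps^2,y/\eps).
$$
Both total energies are conserved, so the range $|\xi|>1/\eps$ contributes $O(\eps)$. On the remaining range use Proposition \ref{decomp}, Lemma \ref{det} and homogeneity in $u$. We get
\begin{equation}\label{rep}
\Big\|\cE_t^\eps(G)-\int Ge^\eps(t)-\eps\int_{|\xi|\le1/\eps}\hat G(\xi)\cM_{\eps\xi}(t/\eps^2)\db\xi\Big\|_{L^2}\le C_G\,\eps\|u\|^2\cdot\eps\log(2/\eps).
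\end{equation}
The term containing $\cM$ is centered, and its variance is $O(\eps)$ by \eqref{d3}.

Similarly $\cU_t^\eps(F)=\eps\int\hat F(\xi)\cdot\hat u(t/\eps^2,-\eps\xi)\db\xi$. Its variance is $O(\eps)$ by \eqref{fourier}. The left side of \eqref{lin} is $O(|k||\hat u(k)|)$ for all real $k$. By the Cauchy--Schwarz inequality, $\E\,\cU_t^\eps(F)$ is thus within $O(\eps)$ of $\int F\cdot\phi^\eps(t)$. This proves \eqref{bias}.

Let $X$ be either of the two fields. The bound ${\rm Var}\,X\preceq\eps$ holds for all times and all configurations that satisfy \eqref{energy}, and the dynamics preserves \eqref{energy}. By the strong Markov property, (M2) applies to the continuous martingale $\E[X|\cF_s]-\E X$, with $b=C\sqrt\eps$. This proves \eqref{tail}.

Finally, \eqref{macro} can be written as
\begin{equation}\label{K}
\int Ge(t)=\int(\zeta_t*G)\,e(0,dy)+\ip{\phi(0)}{\mathcal K\phi(0)}_{L^2(\R)}.
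\end{equation}
The Fourier kernel of $\mathcal K$ at $(k+\xi/2,k-\xi/2)$ is $O\big(|\hat G(\xi)||\xi|/(|k|+|\xi|)\big)$. So $\mathcal K$ is Hilbert--Schmidt, and the right side of \eqref{K} passes to the limit under \eqref{conv}. So does $\int F\cdot\phi^\eps(t)$. This proves the last claim.\qed

\begin{remark}\label{random}
For random data independent of the noise, the theorem applies conditionally on $u$. Also, \eqref{rep} can be averaged as soon as $\eps\,\E\|u\|^2$ is bounded. The kernel bound gives $|\ip f{\mathcal Kf}|\preceq\int(1+|k|)^{-1}|\hat f(k)|^2dk$. So if \eqref{conv} holds for the expectations, then $\E\,\cE^\eps_t(G)\to\int Ge(t)$ for every $t$, provided that
$$
\lim_{\eps\to0+}\eps\int_{|k|\le R\eps}\E|\hat u(k)-\E\hat u(k)|^2dk=0\quad\text{for every }R>0.
$$
By H\"older's inequality, this condition follows from the $L^r$ hypothesis of \cite{KO}. We thus recover \cite[Theorem 3.2]{KO}, with the constant \eqref{D}.
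\end{remark}

\section{Proof of Theorem \ref{loceq}}\label{s8}

\subsection{The local mean and temperature}
Let $\hat u^\eps(l):=\eps\hat u(\eps l)1_{|l|\le\pi/\eps}$. By \eqref{conv}, $\hat u^\eps\to\hat\phi_0$ weakly in $L^2(\R)$. We have
$$
\bu_x(t/\eps^2)=\int_{|l|\le\pi/\eps}e^{il\eps x}e^{t\eps^{-2}\cA(\eps l)}\hat u^\eps(l)\db l.
$$
If $t>0$ and $\eps x\to y$, the factor in front of $\hat u^\eps$ converges strongly in $L^2$. So $\bu_x(t/\eps^2)\to\phi(t,y)$, boundedly.

\begin{lm}\label{theta}
(a) Under \eqref{energy} and \eqref{conv}, $\Theta_u(t/\eps^2,y/\eps)$ is $O(t^{-1/2})$ and converges to $T(t,y)$ locally uniformly on $(0,\infty)\times\R$.

(b) As $t\to\infty$, uniformly over $\|u\|\le1$,
$$
\E\sup_y|\Theta_{u(t/2)}(t/2,y)-\Theta_u(t,y)|=o(t^{-1/2}).
$$
\end{lm}

\begin{proof}
Split the integral that defines $\Theta_u$ at $t/2$, and use \eqref{heat}. This gives
\begin{equation}\label{thb}
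|\check\Theta_u(t,\eta)|\preceq(1+\eta^2t)^{-1}\|u\|^2,\qquad|\partial_t\check\Theta_u(t,\eta)|\preceq t^{-1}\|u\|^2.
\end{equation}
So the functions in (a) obey the stated bound and are locally equicontinuous. By Lemma \ref{det},
$$
\int G(y)\Theta_u(t/\eps^2,y/\eps)\,dy=\int Ge^\eps(t)-\frac\eps2\sum_xG(\eps x)|\bu_x(t/\eps^2)|^2+o(1).
$$
The right side tends to $\int GT(t)$, which proves (a).

For (b), compute $\E[\gE_\eta(u(t))|\cF_{t/2}]$ in two ways by Proposition \ref{decomp} and Lemma \ref{det}, starting at time $0$ and at time $t/2$. We have $e^{t\cA/2}u(t/2)=\bu(t)+e^{t\cA/2}\tu(t/2)$, and $\E\|e^{t\cA/2}\tu(t/2)\|^2\preceq t^{-1/2}$ by \eqref{fourier}. Hence
$$
\E|\check\Theta_{u(t/2)}(t/2,\eta)-\check\Theta_u(t,\eta)|\preceq|\eta|^{1/2}+t^{-1/4},\qquad|\eta|\le1.
$$
Invert the Fourier transform, put $\eta=\xi/\sqrt t$, and use dominated convergence with \eqref{thb}.
\end{proof}

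\subsection{The end of the proof of Theorem \ref{loceq}}
Constants may now depend on $t$. Theorem \ref{moments} bounds all moments of the variables in question, so it suffices to prove convergence in law. By the Cram\'er--Wold device and homogeneity, assume $\sum\|v_j\|\le1$ and put
$$
v:=\sum_j\theta_{x_j^\eps}v_j,\qquad\Sigma:=\sum_jT(t,y_j)\|v_j\|^2.
$$
We must show that $\ip v{\tu(t/\eps^2)}$ is asymptotically centered Gaussian of variance $\Sigma$.

Fix $\tau,L>0$ and let $t':=t/\eps^2-\tau$. By \eqref{dual} and \eqref{dualbr},
$$
\E\big|\ip v{\tu(t/\eps^2)}-\ip{v(\tau)}{\tu(t')}\big|^2\preceq\tau\eps^2.
$$
For a deterministic $\gv$ with $\|\gv\|\le1$, let $V(\gv)$ be the bracket \eqref{V} of $\ip\gv{\tu(t')}$. Put
$$
V_L(\gv):=\ga\int_0^L\sum_z\|B_ze^{s\cA^*}\gv\|^2\,\Theta_u(t'-s,z)\,ds.
$$
The part $s>L$ of $V(\gv)$ has mean $\E\ip{e^{L\cA^*}\gv}{\tu(t'-L)}^2\preceq\|e^{L\cA^*}\gv\|^2$, by Theorem \ref{moments}. In the part $s\le L$, we replace the integrand by its conditional expectation given $\cF_{(t'-s)/2}$, using Lemma \ref{conc} and \eqref{varpi}. We then evaluate that expectation by Lemma \ref{second} and Lemma \ref{theta}(b). This gives
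\begin{equation}\label{VL}
\E|V(\gv)-V_L(\gv)|\le C\varpi(\|\gv\|_4)+C\|e^{L\cA^*}\gv\|^2+o(1),\qquad\eps\to0+,
\end{equation}
uniformly in $\gv$, with $C$ independent of $\tau$ and $L$.

Apply \eqref{VL} conditionally to $\gv=v(\tau)$, which is independent of $\cF_{t'}$. By linearity $\gv=\sum_j\theta_{x_j^\eps}\gv_j$, where $\gv_j$ has the law of $v_j(\tau)$. This law does not depend on $\eps$, and $\|\gv_j\|=\|v_j\|$. Since $|x_i^\eps-x_j^\eps|\to\infty$ for $i\ne j$, the cross terms in $V_L(\gv)$ tend to $0$ in $L^1$. We also have $\ga\sum_z\|B_ze^{s\cA^*}f\|^2=-\partial_s\|e^{s\cA^*}f\|^2$. So Lemma \ref{theta}(a) gives
$$
V_L(\gv)-\sum_jT(t,y_j)\big(\|v_j\|^2-\|e^{L\cA^*}\gv_j\|^2\big)\to0\quad\text{in }L^1.
$$
Let $L\to\infty$. As $e^{L\cA^*}\to0$ strongly, we find
$$
\limsup_{\eps\to0+}\E|V(\gv)-\Sigma|\le C\limsup_{\eps\to0+}\E\,\varpi\Big(\sum_j\|\gv_j\|_4\Big).
$$
By Lemma \ref{deloc} we can choose $\tau$ so that $\sum_j\E\|v_j(\tau)\|_4^4$, and hence the right side, is arbitrarily small. The conclusion follows from (M1), in the filtration enlarged by $\gv$ at time $0$.\qed

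\section{Proof of Theorem \ref{clt}}\label{s9}

\subsection{Reduction to the bracket}
By \eqref{rep} and \eqref{duhamel}, up to an error that vanishes in $L^2$,
$$
\cY_t^\eps(G,F)=\sqrt{\ga\eps}\sum_z\int_0^t\gn_z(s)\,dw^\eps_z(s).
$$
Here $w_z^\eps(s):=\eps w_z(s/\eps^2)$ and
$$
\eps\,\gn_z(s):=\int_{|\xi|\le1/\eps}\hat G(\xi)\,\gm_z(s/\eps^2)\db\xi+\ip{e^{(t-s)\cA^*/\eps^2}F(\eps\,\cdot)}{B_zu(s/\eps^2)},
$$
where $\gm_z$ is taken with $\eta=\eps\xi$ and final time $t/\eps^2$. The $\gn_z$ are real, because changing the sign of $\eta$ conjugates $\gm_z$.

Let $\|X\|_*^2:=\eps\sum_z\E|X_z|^2$. By \eqref{d2} and Lemma \ref{second},
\begin{equation}\label{dom}
\|\eps^{-1}\gm(s/\eps^2)\|_*^2\preceq\xi^2s^{-1/2},\qquad\|\gn(s)\|_*^2\preceq s^{-1/2}.
\end{equation}
The last bound is integrable. So it is enough to find the limit in $L^1$ of $\ga\eps\sum_z\gn_z(s)^2$ for each fixed $s\in(0,t)$.

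\subsection{Asymptotics of the integrand}
Fix such an $s$. All microscopic fields are now evaluated at time $s/\eps^2$, and constants may depend on $s$. Fix also $\xi\ne0$, and let $\eta=\eps\xi$. With $f^z:=g(I_\eta-e^{i\eta z})\bu+h$, the antisymmetry of $B_z$ gives
\begin{equation}\label{split}
\gm_z=g\ip{Q\tu}{B_z\tu}+\ip{f^z}{B_z\tu}+\ip{g(I_\eta-e^{i\eta z})u+gW\tu+h}{B_z\bu}.
\end{equation}
Call a term $X_z$ negligible if $\|\eps^{-1}X\|_*\to0$, that is, if $\sum_z\E|X_z|^2=o(\eps)$. By \eqref{heat} and \eqref{hb}, for fixed $\xi$,
$$
\|\nabla\bu\|^2+\|\nabla h\|^2=O(\eps),\qquad\|\nabla\bu\|_\infty^2=O(\eps^2),\qquad\|\Delta h\|^2=O(\eps^3).
$$
By \eqref{Wf} and Theorem \ref{moments}, the last term of \eqref{split} is therefore negligible.

The first term equals $\frac g2e^{i\eta z}\ip{\theta_{-z}\tu}{[Q,B_0]\theta_{-z}\tu}$. The Fourier kernel of $\eta^{-1}WB_0$ at $(k_+,k')$ is
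$$
i\,1_{|k|>|\eta|}\,\big(\chi(k)J+\eta q^{(2)}(k)\big)\,\rho(k_-,k')\,\Pi.
$$
It is bounded uniformly in $\eta$ and converges almost everywhere as $\eta\to0$. Also $B_0W=-(WB_0)^*$, and $\eta^{-1}[I_\eta,B_0]$ is a convergent $3\times3$ matrix. So $(i\eta)^{-1}[Q,B_0]$ converges in the Hilbert--Schmidt norm to a symmetric operator $\sC$. This operator is real because $\chi$ is odd. Like the commutators, it has rank at most $4$ and trace zero. From \eqref{diss} and \eqref{corL2},
\begin{equation}\label{C}
\ga\|\sC\|_\HS^2=2D\|I\|_\T^2=4D.
\end{equation}
Let $\Phi_z:=\frac12\ip{\theta_{-z}\tu}{\sC\,\theta_{-z}\tu}$. The operator $[Q,B_0]-i\eta\sC$ has rank at most $8$ and norm $o(\eps)$. By Theorem \ref{moments} with $m=n=4$, the first term of \eqref{split} equals $i\eta ge^{i\eta z}\Phi_z$ up to a negligible term.

For the second term, use the identity
$$
\ip f{B_z\tu}=\nabla f^p_z\,\Delta\tilde p_z-\Delta f_z^p\,\nabla\tilde p_z,
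$$
where $f^p$ is the momentum component of $f$. For $f=f^z$ the part with $\Delta f^p_z$ is negligible, by the bounds above. The same identity applies to the term of $\eps\gn_z$ that contains $F$.

Now integrate in $\xi$. Dominated convergence applies by \eqref{dom}, since the retained terms, divided by $\eps$, also have $\|\cdot\|_*$ norm $O(|\xi|)$. We get
\begin{equation}\label{n}
\big\|\gn_z(s)-G_s'(\eps z)\Phi_z-b^\eps(\eps z)\Delta\tilde p_z\big\|_*\to0,
\end{equation}
where
$$
\eps\,b^\eps(\eps z)=\int_{|\xi|\le1/\eps}\hat G(\xi)\big[g(e^{i\eta}-1)e^{i\eta z}\bar p_{z+1}+\nabla h_z^p\big]\db\xi+\nabla\big(e^{(t-s)\cA^*/\eps^2}F(\eps\,\cdot)\big)^p_z.
$$

By \eqref{hhat} and \eqref{hb}, the part of $b^\eps$ that contains $G$ extends to $y\in\R$ as
$$
\iint e^{i(l+\xi)y}\,\mathsf k^\eps(\xi,l)\cdot\hat u^\eps(l)\db l\db\xi,\qquad|\mathsf k^\eps(\xi,l)|\preceq|\xi\hat G(\xi)|\,e^{-csl^2}.
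$$
We have $\eps^{-2}\cA(\eps k)\to-k^2\sA$ and, by \eqref{s0}, $\eps^{-2}\mathsf s(\eps k)\to\mathsf s_0(\xi,k)$. The latter is the symbol of the source term in \eqref{H} when $G_s$ is replaced by $e^{i\xi y}$. So $\mathsf k^\eps$ converges pointwise to the kernel of the map $\hat\phi_0\mapsto p(s)G_s'+(H_s^p)'$, taken with $F=0$. By dominated convergence, these operators converge in the Hilbert--Schmidt norm from $L^2$ to $H^1$. They thus turn the weak convergence of $\hat u^\eps$ into strong convergence.

The band-limited extension of the part that contains $F$ converges in $H^1$, by Poisson summation and the same limit of $\eps^{-2}\cA(\eps k)$. Therefore
$$
b^\eps\to b:=p(s)G_s'+(H_s^p)'\quad\text{in }H^1(\R).
$$
Since $\eps\sum_z|f(\eps z)|^2\preceq\|f\|_{H^1}^2$, we may replace $b^\eps$ by $b$ in \eqref{n}.

\subsection{Finite dimensional distributions}
The variables $\Phi_z$ and $\Delta\tilde p_z$ are polynomials in finitely many variables of the form $\ip{\theta_zv}{\tu}$. If the coordinates of $\tu$ were independent centered Gaussian variables of variance $T$, then \eqref{C} and $\tr\sC=0$ would give
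$$
\ga\,\E\Phi_z^2=\frac\ga2T^2\|\sC\|_\HS^2=2DT^2,\qquad\E\,\Phi_z\Delta\tilde p_z=0,\qquad\ga\,\E(\Delta\tilde p_z)^2=6\ga T.
$$
Let $b_1,b_2\in H^1(\R)$. Theorem \ref{loceq} with $N=1,2$, together with the uniform moment bounds, gives the limits of the first and second moments of the sum below. Hence
$$
\ga\eps\sum_z\big[b_1(\eps z)\Phi_z+b_2(\eps z)\Delta\tilde p_z\big]^2\to\int_\R\big(2DT^2b_1^2+6\ga Tb_2^2\big)dy\quad\text{in }L^2,
$$
with $T=T(s,y)$.

A finite linear combination of variables $\cY_{t_j}^\eps(G_j,F_j)$ has an integrand of the form \eqref{n}, with coefficients summed over those $j$ for which $t_j>s$. By \eqref{dom}, its bracket converges in $L^1$ to the variance of the same combination of the variables \eqref{Y}. Now (M1) gives the convergence of the finite dimensional distributions.

\subsection{Tightness}
Let $\delta:=t-t'\in(0,1]$. We claim that, uniformly in $\eps$ and over \eqref{energy},
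\begin{equation}\label{inc}
\E|\cY^\eps_t(G,F)-\cY^\eps_{t'}(G,F)|^2\preceq\delta^{1/8}.
\end{equation}
By its equation and \eqref{fourier}, the increment of $\hat{\tu}(\cdot,k)$ over a time $\tau$ has $L^2$ norm $O((k^2\tau+|k|\sqrt\tau)\|u\|)$. So the part that contains $F$ contributes $O(\delta)$.

For the part that contains $G$, \eqref{rep} and \eqref{d3} give the bound $C(\delta^{1/2}+\eps\log^2(2/\eps))$. This suffices when $\delta\ge\eps^4$. In microscopic time, the drift of $\cE^\eps(G)$ and the derivative of its bracket are bounded. For $\delta<\eps^4$ this gives the bound $C\eps^{-3}\delta\le C\delta^{1/4}$. So \eqref{inc} holds.

By the strong Markov property, \eqref{inc} also bounds the conditional variance of the increment at any stopping time. By (M2), the $n$-th moment of the increment is then $O(\delta^{n/16})$ for every $n$. Since $\cY_0^\eps=0$, Kolmogorov's criterion gives tightness.\qed

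\end{document}
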